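\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\tO}{\widetilde O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\Var}{Var}

\title{When are the largest $H$-free subgraphs of a\\ random regular graph $r$-partite?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

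\begin{abstract}
Let $H$ be a strictly $2$-balanced edge-critical graph with chromatic number $r+1\ge3$, such as a clique or an odd cycle. For all $d$ above a constant, we determine up to $o(1)$ the probability that every largest $H$-free subgraph of the random $d$-regular graph is $r$-partite. This gives a sharp threshold, which for triangles lies at $d=\sqrt{3n\log n}$, together with its critical window. In the window, the gap between the largest $H$-free subgraph and the maximum $r$-cut is asymptotically Poisson.
\end{abstract}

\section{Introduction}

A recurring theme in random graph theory is to ask which theorems about the complete graph survive in a sparse random host. Two standard hosts are the binomial random graph $G_{n,p}$ and the graph $G_{n,d}$, drawn uniformly from the $d$-regular graphs on $[n]$. Results about monotone properties can now usually be moved from the first model to the second by the sandwich theorem \cite{BIM,GIM}. Exact extremal theorems cannot. They compare two optima to within a single edge, and the graphs in a sandwich differ in far more edges than that.

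Let $H$ be a graph with $\chi(H)=r+1\ge3$. Write $\ex(G,H)$ and $b(G)$ for the largest number of edges in an $H$-free subgraph and in an $r$-partite subgraph of $G$ respectively, so that $\ex(G,H)\ge b(G)$. We say that $G$ is \emph{$H$-Simonovits} if all of its largest $H$-free subgraphs are $r$-partite. Extending the theorems of Mantel and Tur\'an, Simonovits \cite{Si} proved that large complete graphs have this property whenever $H$ is \emph{edge-critical}, meaning that deleting some edge lowers its chromatic number. The first part of the following question goes back to Babai, Simonovits, and Spencer \cite{BSS}, who considered it in $G_{n,p}$.

\begin{que}\label{q:main}
\textup{(a)} At which densities is a random graph asymptotically almost surely (a.a.s.) $H$-Simonovits?

\textup{(b)} During the transition, what is the probability of this event, and how is $\ex(G,H)-b(G)$ distributed?
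\end{que}

In this paper we answer both parts for $G_{n,d}$. Throughout, $H$ is a fixed edge-critical graph with $h$ vertices and $\ell+1$ edges, and $m_2=\ell/(h-2)$. We assume that $H$ is \emph{strictly $2$-balanced}: $(e(J)-1)/(v(J)-2)<m_2$ for every proper subgraph $J$ with at least three vertices. Define $\kappa>0$ so that adding one edge to the complete $r$-partite graph with parts of size $m$ creates $(\kappa+o(1))m^{h-2}$ copies of $H$, and put
\[
p_H=\left(\frac{(2-1/m_2)\,r^{h-2}\log n}{\kappa\, n^{h-2}}\right)^{1/\ell}.
\]

\subsection{The binomial setting}

Babai, Simonovits, and Spencer \cite{BSS} treated odd cycles for $p$ down to a constant slightly below $1/2$. Brightwell, Panagiotou, and Steger \cite{BPS} reached $p\ge n^{-c}$ for cliques. DeMarco and Kahn then found the order of the threshold, first for triangles \cite{DK1} and later for all cliques \cite{DK2}. The $1$-statement below is due to Hoshen and Samotij, and the $0$-statement to Hoshen, Samotij, and Zhukovskii.

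\begin{thm}\label{thm:binomial}\cite{HS,HSZ}
For every $\eps>0$,
\[
\P[G_{n,p}\text{ is $H$-Simonovits}]\to
\begin{cases}0&\text{if } 1/n\ll p\le(1-\eps)p_H,\\ 1&\text{if } p\ge(1+\eps)p_H.\end{cases}
\]
\end{thm}

Hoshen \cite{Ho} recently obtained a sharp threshold of the same kind for the Fano plane. These results do not address Question~\ref{q:main}(b).

\subsection{The regular setting}

When $d$ is close to $n$, the minimum degree alone forces $\ex(G,H)=b(G)$. See Balogh, Keevash, and Sudakov \cite{BKS} for triangles, and Alon, Shapira, and Sudakov \cite{ASS} for general $H$. For smaller $d$ there are approximate results. The spectral Tur\'an theorem of Sudakov, Szab\'o, and Vu \cite{SSV} gives $\ex(G,H)=(1+o(1))b(G)$ for cliques in sufficiently good expanders. In $G_{n,d}$ the same estimate holds for all $d\gg n^{1-1/m_2}$, by the sandwich theorem and the work of Conlon and Gowers \cite{CG}. We know of no earlier proof that $G_{n,d}$ is a.a.s.\ $H$-Simonovits for any $d=o(n)$, even when $H$ is a triangle.

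\subsection{Our results}

We always assume that $dn$ is even, and $d_0$ denotes a large constant depending on $H$. Our first theorem answers Question~\ref{q:main}(a).

\begin{thm}\label{thm:01}
For every $\eps>0$,
\[
\P[G_{n,d}\text{ is $H$-Simonovits}]\to
\begin{cases}0&\text{if } d_0\le d\le(1-\eps)np_H,\\ 1&\text{if } (1+\eps)np_H\le d\le n-1.\end{cases}
\]
\end{thm}

To answer Question~\ref{q:main}(b), set
\[
p=\frac dn,\qquad \mu=\kappa\Big(\frac nr\Big)^{h-2}p^{\ell},\qquad \lambda=\frac{dn}{2r}\,e^{-\mu}.
\]
For a fixed balanced $r$-partition, an edge inside a part forms about $\mu$ copies of $H$ with the edges between the parts, and one expects about $\lambda$ such edges to form none.

\begin{thm}\label{thm:window}
Let $d_0\le d\le n-1$ and $G\sim G_{n,d}$. Then
\[
\P[\ex(G,H)=b(G)]=e^{-\lambda}+o(1),\qquad
\P[G\text{ is $H$-Simonovits}]=e^{-\lambda(1+\mu)}+o(1).
\]
If $\lambda\to\lambda_0<\infty$, then $\ex(G,H)-b(G)$ converges in distribution to a Poisson variable with mean $\lambda_0$.
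\end{thm}

Since $\mu=(p/p_H)^\ell(2-1/m_2)\log n$, we have $\lambda\to\infty$ in the first range of Theorem~\ref{thm:01} and $\lambda(1+\mu)\to0$ in the second. So Theorem~\ref{thm:window} implies Theorem~\ref{thm:01}. It also shows that \emph{some} largest $H$-free subgraph becomes $r$-partite strictly before \emph{all} of them do. For triangles this reads as follows.

\begin{cor}
Let $G\sim G_{n,d}$ and fix $x\in\mathbb R$. If $d^2/n=3\log n+\log\log n+x+o(1)$, then some largest triangle-free subgraph of $G$ is bipartite with probability tending to $\exp(-\frac{\sqrt3}{4}e^{-x/2})$. If $d^2/n=3\log n+3\log\log n+x+o(1)$, then all of them are bipartite with probability tending to $\exp(-\frac{3\sqrt3}{8}e^{-x/2})$.
\end{cor}

The proof rests on a structural theorem about large cuts. A \emph{colouring} is a map $\sigma:[n]\to[r]$. A pair of vertices is \emph{crossing} if its ends have different colours, and \emph{internal} otherwise. The \emph{deficit} $\df_G(\sigma)$ is $b(G)$ minus the number of crossing edges of $G$, and $\sigma$ is \emph{maximum} if its deficit is zero. To \emph{relabel} $\sigma$ is to permute its colours.

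\begin{thm}\label{thm:cuts}
For all $r\ge2$ and $a>0$ there are $\gamma>0$ and $0<\rho=\rho(n)\le n^{-2\gamma}$ with the following property. Call two colourings \emph{far} if they differ on more than $\rho n/2$ vertices however they are relabelled. If $n^a\le d\le(1-a)n$, then a.a.s.\ $G\sim G_{n,d}$ satisfies the following for every integer $k\ge1$, where $\cC_k=\{\sigma:\df_G(\sigma)\le n^\gamma k\}$.
\begin{enumerate}
\item[(a)] $\cC_k$ does not contain $2^{\lceil kn^{-\gamma}\rceil}$ pairwise far colourings.
\item[(b)] If $\pi\in\cC_k$ and $v_1,\dots,v_k$ are independent uniform vertices, then
\[
\E\max_\sigma\big|\{i:\sigma(v_i)\ne\pi(v_i)\}\big|\le kn^{-\gamma},
\]
where $\sigma$ ranges over the members of $\cC_k$ that differ from $\pi$ on at most $\rho n$ vertices.
\end{enumerate}
\end{thm}

\noindent{\bf Remark.} Fix a maximum colouring $\pi_0$ and take $k=1$. The theorem then gives a set of at least $n-n^{1-\gamma}$ vertices on which every colouring of deficit at most $n^\gamma$ agrees with $\pi_0$ after relabelling. We call this set the \emph{core}. Cores were introduced in \cite{DK2}, and it is shown in \cite{HSZ} that $G_{n,p}$ has one for deficits $o(\sqrt{np})$ and none for much larger deficits. We need Theorem~\ref{thm:cuts} for those larger deficits as well.

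\subsection{Open questions}

Our proof uses strict balancedness to keep copies of $H$ from overlapping, and regularity to control its switchings.

\begin{que}
What replaces Theorem~\ref{thm:window} for edge-critical graphs that are not strictly $2$-balanced, or for random graphs with a given degree sequence that is far from regular?
\end{que}

\section{Preliminaries}

We identify graphs with their edge sets. Implicit constants depend only on $H$ unless we say otherwise, and $\tO(\cdot)$ also hides powers of $\log n$. A set of pairs is crossing (internal) if all of its members are. Note that changing one pair of $G$ changes every deficit by at most one.

\begin{thm}\label{thm:dense}\cite{ASS,HS}
There is $a>0$ such that, for large $n$, every $n$-vertex graph with minimum degree at least $(1-a)n$ is $H$-Simonovits.
\end{thm}

For a graph $J$ let $\psi_J=n^{v(J)}p^{e(J)}$, so $\psi_{K_2}=dn$ and $\psi_H=\Theta(\mu dn)$. We fix a small $a=a(H)>0$ for which Theorem~\ref{thm:dense} holds, take $\gamma,\rho$ from Theorem~\ref{thm:cuts}, and mostly work in the range
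\begin{equation}\label{eq:range}
\mu\ge1/\log n\quad\text{and}\quad p\le1-a.
\end{equation}
Since $H$ contains a cycle and is strictly $2$-balanced, $m_2>1$ and $H$ has minimum degree at least two. If $a$ is small enough, then \eqref{eq:range} implies that $d\ge n^a$, that $p\le n^{-a}$ when $\mu\le\log^2n$, and that
\begin{equation}\label{eq:psi}
\psi_J\ge n^a\,dn\quad\text{for every proper subgraph $J\subset H$ with $e(J)\ge1$ and $v(J)\ge3$.}
\end{equation}

\begin{thm}\label{thm:eig}\cite{CGJ,TY}
For $1\le d\le n-1$, with probability $1-O(1/n)$ all nontrivial adjacency eigenvalues of $G_{n,d}$ are $O(\sqrt d)$ in absolute value.
\end{thm}

The case $d>n/2$ follows from the cited results by taking complements. In a graph with this property, the expander mixing lemma shows that a colouring with class sizes $n_1,\dots,n_r$ has
\begin{equation}\label{eq:mix}
\frac{dn}{2r}+\frac p2\sum_i\Big(n_i-\frac nr\Big)^2+O(n\sqrt d)
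\end{equation}
internal edges. As $b(G)\ge(1-1/r)dn/2$, a colouring of deficit $D$ satisfies
\begin{equation}\label{eq:bal}
|n_i-n/r|=O\big(n\sqrt{D/(dn)}+nd^{-1/4}\big).
\end{equation}

\begin{lem}\label{lem:edges}
If $|F|\le dn/10$, then $\P[F\subseteq G_{n,d}]\le(10p)^{|F|}$.
\end{lem}

An edge of $G$ is \emph{tangled} if it lies in two copies of $H$ in $G$ that share a further edge. Under \eqref{eq:range}, Lemma~\ref{lem:edges} and \eqref{eq:psi} show that the expected number of such pairs of copies is
\begin{equation}\label{eq:tangled}
O\Big(\sum_J\psi_H^2/\psi_J\Big)=O(\mu^2n^{-a}dn),
\end{equation}
where $J$ ranges over their possible intersections. Two edges $f,f'$ are \emph{linked} if $G$ has copies of $H$ through $f$ and through $f'$ that share an edge. The two copies may coincide.

Let $J$ be a graph with a set $U\subseteq V(J)$ of roots, placed injectively in $[n]$. An \emph{extension} is an injection $V(J)\to[n]$ that agrees with this placement and maps each edge not inside $U$ to an edge of $G$. For $W\subseteq V(J)$ put $E_W=\psi_J/\psi_{J[W]}$.

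\begin{lem}\label{lem:typical}
Assume \eqref{eq:range}. For suitable implicit constants, $G_{n,d}$ a.a.s.\ has the following properties.
\begin{enumerate}
\item[(T1)] The conclusions of Theorems~\ref{thm:cuts} and~\ref{thm:eig} hold.
\item[(T2)] If $v(J)\le h$, every placement of $U$ has $O\big(\sum_{W\supseteq U}(\log n)^{|W\setminus U|}E_W\big)$ extensions.
\item[(T3)] Any $i<h$ vertices have $O(1+n^{a/2}\,np^i)$ common neighbours.
\item[(T4)] For every pair $f$, we have $\sum_{H'\ni f}p^{|H'\setminus(G+f)|}=O(\mu+\log n)$, where $H'$ ranges over the copies of $H$ in $K_n$.
\item[(T5)] If $\mu\le\log^2n$, then $o(dn)$ edges are tangled.
\end{enumerate}
\end{lem}

We call a $d$-regular graph \emph{typical} if it satisfies (T1)--(T5). Lemmas~\ref{lem:edges} and~\ref{lem:typical} are proved in Appendix~\ref{sec:app}. Theorem~\ref{thm:cuts} is proved in Section~\ref{sec:cuts}, independently of Sections~\ref{sec:zero}--\ref{sec:small}.

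\subsection{Translating stability to the regular setting}

\begin{lem}\label{lem:stab}
Assume \eqref{eq:range} and $\mu\to\infty$. For every $\delta>0$, a.a.s.\ each largest $H$-free subgraph of $G_{n,d}$ becomes $r$-partite after the deletion of at most $\delta dn$ edges.
\end{lem}

\begin{proof}
The sparse stability theorem \cite{CG,Sa} gives $\xi'>0$ such that, for $p'\gg n^{-1/m_2}$, a.a.s.\ every $H$-free subgraph of $G_{n,p'}$ with at least $(1-1/r-\xi')p'\binom n2$ edges is within $\delta n^2p'/2$ deletions of being $r$-partite. Take $\xi$ much smaller than $\xi'$ and $\delta$, and let $p'=(1-\xi)p$. As $d\ge n^a$, the sandwich theorem \cite{BIM,GIM} couples $G_{n,p'}$ with $G_{n,d}$ so that a.a.s.\ the first is contained in the second. They then a.a.s.\ differ in at most $\xi dn$ edges. A largest $H$-free subgraph of $G_{n,d}$ has at least $(1-1/r)dn/2$ edges, so the stability theorem applies to its intersection with $G_{n,p'}$.
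\end{proof}

By passing to subsequences, we may assume from now on that $\lambda$ and $\lambda\mu$ converge in $[0,\infty]$, and that each inequality used to separate cases holds for all $n$ or for none.

\section{Proof of the $0$-statement}\label{sec:zero}

Here we prove Theorem~\ref{thm:window} when $\lambda\to\infty$. For a colouring $\pi$ and an internal edge $f$, a \emph{$\pi$-copy at $f$} is a copy $H'\ni f$ of $H$ such that $H'-f$ is crossing. For $j\in\{0,1\}$, call $f$ \emph{$j$-poor for $\pi$} if it is internal and $G$ contains at most $j$ $\pi$-copies at $f$. Let $Y_j^-$ count the edges that are $j$-poor for every maximum colouring. Let $Y_j^+\ge Y_j^-$ count those that are $j$-poor for some colouring of deficit at most $n^\gamma/4$. Finally, let $\cN$ be the set of $d$-regular graphs that differ from a typical graph in at most $\log^4n$ pairs.

\begin{lem}\label{lem:moments}
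Suppose that $1/\log n\le\mu\le\log^2n$, and that either $j=0$, or $j=1$ and $\mu\to\infty$. For each fixed $k\ge1$, the falling factorial moments satisfy
\[
\E\big[(Y_j^\pm)_k\one_{\cN}\big]=(1+o(1))(\lambda\mu^j)^k.
\]
\end{lem}

Since $G_{n,d}\in\cN$ a.a.s., the lemma has two consequences. If $\lambda\mu^j$ has a finite limit, then $Y_j^-=Y_j^+$ a.a.s., and both are asymptotically Poisson with that mean. If $\lambda\mu^j\to\infty$, then $Y_j^->0$ a.a.s.\ by Chebyshev's inequality.

Now suppose that $\lambda\to\infty$, so $\mu\le\log^2n$. We must show that $\ex(G,H)>b(G)$ a.a.s. If $\mu\ge1/\log n$, add an edge counted by $Y_0^-$ to a maximum cut. If $\mu<1/\log n$, then Lemma~\ref{lem:edges} shows that $G$ a.a.s.\ has $o(dn)$ copies of $H$, so $\ex(G,H)=(1-o(1))dn/2$. By \eqref{eq:mix}, this exceeds $b(G)$ when $d\ge d_0$.

It remains to prove Lemma~\ref{lem:moments}. We bound the moments of $Y_j^+$ from above and those of $Y_j^-$ from below. Write $x\approx y$ if $x=(1+O(n^{-c}))y$ for a constant $c>0$. A product of $\tO(1)$ such error factors is $1+o(1)$.

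Suppose that a $d$-regular graph $G$ differs from a typical graph $G_0$ in $\tO(1)$ pairs. Then it has the following properties.
\begin{enumerate}
\item[(R1)] Every colouring of deficit at most $n^\gamma/2$ has classes of size $\approx n/r$ and $\approx dn/(2r)$ internal edges. After relabelling, all such colourings agree on the core of $G_0$.
\item[(R2)] In the setting of (T2) there are $\tO(\max_{W\supseteq U}E_W)$ extensions.
\item[(R3)] For every pair $f$, we have $\sum_{H'\ni f}p^{|H'\setminus(G+f)|}=\tO(1)$.
\end{enumerate}
Indeed, the colourings in (R1) have deficit at most $n^\gamma$ in $G_0$. For (R2), specify which vertices are sent to ends of changed pairs and where, and apply (T2) with these as extra roots. For (R3), apply (R2) to the spanning subgraphs of $H$ and note that, by \eqref{eq:psi},
\begin{equation}\label{eq:EW}
\psi_H/\psi_{H[W]}=\tO(1)\quad\text{whenever $W$ contains an edge.}
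\end{equation}

\subsection{The upper bound}

Fix $m_1,\dots,m_k\le\log^3n$ and let $m=\sum m_i$. Take $G\in\cN$ with a nearby typical graph $G_0$, and take distinct edges $f_1,\dots,f_k$ counted by $Y_j^+$, with witnessing colourings $\pi_i$. For each $i$, choose a sequence of $m_i$ $\pi_i$-copies at $f_i$ in $K_n$ whose other $h-2$ vertices lie in the core of $G_0$. There are $\approx\mu/p^\ell$ choices for each copy. Let $S$ be the union of the chosen graphs $H'-f_i$.

\begin{claim}
For a proportion $1-o(1)$ of the choices, the $m(h-2)$ new vertices are distinct and avoid $f_1,\dots,f_k$, the graph $S$ is disjoint from $G$, and every copy of $H$ in $G\cup S$ through some $f_i$ either lies in $G$ or was chosen for $f_i$.
\end{claim}

\begin{proof}
Choose at random. The first two assertions fail with probability $\tO(p)$. When the first holds, a copy through $f_{i'}$ that contains all of a chosen $H'-f_i$ must have $i'=i$ and equal $H'$. So an offending copy meets each chosen $H'-f_i$ in a proper subset.

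A given nonempty set $F$ with $w$ vertices outside $f_i$ is a proper subset of $H'-f_i$ with probability $O(n^{-w})$. If this is possible at all, then \eqref{eq:psi} gives $n^{-w}=p^{|F|}dn/\psi_{F+f_i}\le n^{-a}p^{|F|}$. Splitting $H''\setminus G$ among the chosen copies, we see that a given copy $H''$ offends with probability $\tO(n^{-a}p^{|H''\setminus G|})$. Now sum using (R3).
\end{proof}

For such a choice, insert the edges $xy\in S$ one at a time. Pick distinct nonadjacent vertices $x'\in N(x)$ and $y'\in N(y)$ that have played no role so far, and replace $xx',yy'$ by $xy,x'y'$. The mixing lemma in $G_0$ gives $e(N(x),N(y))\le pd^2+O(d^{3/2})$, so there are $\approx d^2$ options. Let $G'$ be the resulting $d$-regular graph, and let $A$ be the sequence of the $\ell m$ ordered edges $(x',y')$. Then $S\subseteq G'-A\subseteq G\cup S$.

We now count backwards from $G'$, which differs from a typical graph in at most $2\log^4n$ pairs. Fix a maximum colouring $\pi'$ of $G'$. Relabel each colouring of deficit at most $n^\gamma/2$ to be as close to $\pi'$ as possible, and let $U'$ be the set on which they all agree. By (R1), $U'$ contains the core of $G_0$. Call $(f,c)\in G'\times[r]$ \emph{admissible} if each end of $f$ that lies in $U'$ has $\pi'$-colour $c$. There are $(1+o(1))dn/(2r)$ admissible pairs. Let $X(f,c)$ count the copies of $H$ through $f$ in $G'-A$ whose other vertices lie in $U'$, and whose other edges cross once the ends of $f$ are recoloured $c$.

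Each $\pi_i$ has deficit at most $n^\gamma/2$ in $G'$, so after relabelling it yields an admissible pair $(f_i,c_i)$. The copies counted by $X(f_i,c_i)$ include the $m_i$ chosen ones and, by the claim, at most $j$ others. The graph $G$ is determined by $G'$, $A$, the $f_i$, and the chosen copies. Put $g_t(X)=\binom Xt\one[X\le t+j]$. Comparing the two counts gives
\[
\E\big[(Y_j^+)_k\one_\cN\big]\prod_i\frac{\mu^{m_i}}{m_i!}
\le(1+o(1))\,\E_{G'}\sum_{(f_i,c_i)_{i\le k}}\E_A\prod_i g_{m_i}\big(X(f_i,c_i)\big).
\]
On the right, $G'\sim G_{n,d}$, graphs not within $2\log^4n$ pairs of a typical one contribute zero, and $A$ is a uniform sequence of $\ell m$ ordered edges of $G'$.

By (R3), $A$ meets a copy through some $f_i$ with probability $\tO(1/(dn))$. So we may compute $X$ with $A$ empty, at an additive cost of $\tO(1/(dn))$ in each summand. Now $X$ no longer depends on the $m_i$. Sum over $m_i\le\log^3n$ if $j=0$, and over $m_i\le\mu+\mu^{2/3}$ if $j=1$. On these ranges $\sum_t\mu^t/t!=(1-o(1))e^\mu$, while $\sum_tg_t(X)\le(1+o(1))\mu^j$ for every $X$. The upper bound follows.

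\subsection{The lower bound}

Let $G$ be typical, with a maximum colouring $\pi_0$. Call an internal edge \emph{clean} if it is not tangled, and it and all copies of $H$ through it lie in the core. By (T4) and (T5), all but $o(dn)$ internal edges are clean, and each edge is linked to $\tO(1)$ others. Hence there are $(1-o(1))(dn/(2r))^k$ sequences $f_1,\dots,f_k$ of distinct, pairwise unlinked, clean edges.

Fix such a sequence, and let $m_i=O(\log^2n)$ be the number of $\pi_0$-copies at $f_i$ in $G$. Choose an ordered list of $m_i'=\max\{m_i-j,0\}$ of them, which can be done in $m_i!$ ways. We remove the edges $xy\ne f_i$ of the listed copies one at a time. Pick an ordered edge $(x',y')$ whose ends are unused so far and avoid the $f_i$ and all copies through them, with $xx'$ and $yy'$ non-edges. Replace $xy,x'y'$ by $xx',yy'$. There are $\approx dn$ options.

Only $\tO(n)$ of these options create a copy of $H$ through some $f_i$. If the new copy uses just one new edge, deleting that edge leaves an extension rooted at $f_i$. By (R2) and \eqref{eq:EW} there are $\tO(1/p)$ of these, and they account for $\tO(d/p)$ options. If it uses both, replace them by $x'y'$. This gives an extension of a graph $J$ on $V(H)$, rooted at $x$, $y$, and the ends of $f_i$. Every set $W$ containing the roots satisfies $e(J)-e(J[W])\ge e(H)-e(H[W])-1$, so there are again $\tO(1/p)$ extensions. We exclude all of these options.

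The final graph $G'$ lies in $\cN$, and its maximum colourings agree with $\pi_0$ on the core of $G$ after relabelling. So each $f_i$ is counted by $Y_j^-(G')$. Given $G'$ and the $f_i$, each removed copy is one of $\approx\mu/p^\ell$ possibilities, since it is a $\pi'$-copy for any fixed maximum colouring $\pi'$ of $G'$. Each switching can then be undone in at most $d^2$ ways. Thus the expected number of sequences in a typical graph with given $m_1,\dots,m_k$ is at most
\[
(1+o(1))\,\E\big[(Y_j^-)_k\one_\cN\big]\prod_i\frac{\mu^{m_i'}}{m_i!}.
\]
Summing over the $m_i$, and using $\sum_t\mu^{\max\{t-j,0\}}/t!=(1+o(1))e^\mu/\mu^j$, completes the proof of Lemma~\ref{lem:moments}.\qed

\section{Proof of the $1$-statement and the critical window}\label{sec:one}

If $p>1-a$, then $\lambda(1+\mu)\to0$ and Theorem~\ref{thm:dense} applies. Writing $\Lambda=\log(dn)$, we may therefore assume in Sections~\ref{sec:one}--\ref{sec:small} that
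\begin{equation}\label{eq:one}
\lambda\to\lambda_0<\infty,\qquad\text{hence }\mu\ge\Lambda-O(1),\qquad\text{and }p\le1-a.
\end{equation}

\subsection{Old and new ingredients}

For a set $Q$ of edges that are internal for $\pi$, let $\tau(Q,\pi)$ be the least number of crossing edges needed to meet all $\pi$-copies in $G$ at edges of $Q$. Let $F$ be a largest $H$-free subgraph of $G$, and let $\pi$ be a maximum colouring of $F$. The \emph{defect graph} $Q$ consists of the internal edges of $F$. Let $M$ be the set of crossing edges of $G\setminus F$. Then
\begin{equation}\label{eq:basic}
\tau(Q,\pi)\le|M|\qquad\text{and}\qquad |Q|-|M|-\df_G(\pi)=\ex(G,H)-b(G)\ge0.
\end{equation}
This reduction is the starting point of \cite{DK1,DK2,HS}, and we also follow those papers in splitting $Q$ according to its degrees. The difficulty is that there are too many colourings for a union bound. In \cite{DK2,HS} this is overcome with the inequalities of Harris and Janson, both of which need independent edges.

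We use a counting argument instead. If $\tau(Q,\pi)$ is small, we plant $K$ random $\pi$-copies at edges of $Q$ and then repair the degrees. By Theorem~\ref{thm:cuts}(a), a few bits locate $\pi$ approximately in the new graph. By Theorem~\ref{thm:cuts}(b), an approximation of small deficit is correct on nearly all planted vertices. The planted copies can therefore be recognised, up to their order. This gives a probability bound of about $K!/K^K$, which is as strong as the bound from Janson's inequality for one fixed colouring.

Counting regular graphs in rounds, with one round for the subgraph condition and another for the degrees, is a technique used by DeCamillis and Gao \cite{DG}. Our degree round consists of switchings in the style of McKay \cite{McK}. Random thinning of the family of copies appears in \cite{HS}. Replacing the true witness by one that can be computed from the output is an idea familiar from \cite{ALWZ,PP}.

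\subsection{Large defect graphs}

Let $c=\min\{a,\gamma,1/h\}/100$ and $\eps=c/20$.

\begin{lem}\label{lem:large}
Assume \eqref{eq:one}. A.a.s.\ every defect graph has at most $n^c$ edges. If $\mu\ge\log^2n$, then a.a.s.\ every defect graph is empty.
\end{lem}

Lemma~\ref{lem:large} is proved in Section~\ref{sec:large}.

\subsection{Small defect graphs}

A \emph{cluster} is a set of edges of $G$ that is connected under the relation of being linked.

\begin{lem}\label{lem:small}
Assume \eqref{eq:one} and $\mu<\log^2n$. A.a.s.\ the following holds for every colouring $\pi$ of deficit at most $n^c$. If $Q$ is an internal cluster with $1\le|Q|\le n^c$ and $\tau(Q,\pi)\le|Q|$, then $Q$ is a single edge that is not tangled.
\end{lem}

Lemma~\ref{lem:small} is proved in Section~\ref{sec:small}.

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
By Section~\ref{sec:zero} and Theorem~\ref{thm:dense}, we may assume \eqref{eq:one}. If $\mu\ge\log^2n$, then $\lambda(1+\mu)\to0$ and Lemma~\ref{lem:large} gives the result. Suppose then that $\mu<\log^2n$, and that $G$ satisfies the conclusions of Lemmas~\ref{lem:large} and~\ref{lem:small}.

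Take $F,\pi,Q$ as above, so that $\df_G(\pi)\le|Q|\le n^c$. Split $Q$ into maximal clusters $Q_i$. Copies through different clusters share no edge, so \eqref{eq:basic} gives
\begin{equation}\label{eq:sum}
0\le\ex(G,H)-b(G)\le\sum_i\big(|Q_i|-\tau(Q_i,\pi)\big).
\end{equation}
By Lemma~\ref{lem:small}, a term is nonnegative only if $Q_i$ is a single untangled edge. In that case $\tau(Q_i,\pi)$ is the number of $\pi$-copies at that edge. Hence $\ex(G,H)-b(G)\le Y_0^+$.

Conversely, add all edges counted by $Y_0^-$ to a maximum cut. A copy of $H$ in the resulting graph would contain at least two added edges. Two of them would form a cluster with $\tau=0$, contrary to Lemma~\ref{lem:small}. Thus $Y_0^-\le\ex(G,H)-b(G)\le Y_0^+$, and Lemma~\ref{lem:moments} gives both assertions about $\ex(G,H)-b(G)$.

If $F$ is not $r$-partite, then $Q\ne\emptyset$, so some term in \eqref{eq:sum} is nonnegative and $Y_1^+>0$. Conversely, let $f$ be counted by $Y_1^-$. Add $f$ to a maximum cut and, if this creates a copy of $H$, delete a crossing edge of that copy. The result is $H$-free and has at least $b(G)$ edges. It is not $r$-partite, because $f$ crosses no maximum colouring. So $G$ is not $H$-Simonovits. We conclude that
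\[
\P[Y_1^+=0]-o(1)\le\P[G\text{ is $H$-Simonovits}]\le\P[Y_1^-=0].
\]
By Lemma~\ref{lem:moments} both sides are $e^{-\lambda\mu}+o(1)$, which equals $e^{-\lambda(1+\mu)}+o(1)$ because $\mu\to\infty$.
\end{proof}

\section{Planting: the main counting argument}\label{sec:plant}

We state the argument in a form that covers all of our cases. Let $\tilde p=p(1-p)/(1+p)$.

\begin{definition}
A \emph{frame} consists of a graph $R$ on $[n]$, a multiset $\cT$ of graphs on $[n]$ called \emph{targets}, a number $N>0$, and an integer $K$. Each target has at most $h$ non-isolated vertices, and all targets have the same number $s\ge1$ of edges. We write $V(\cdot)$ for the set of non-isolated vertices.

A typical graph $G\supseteq R$ is \emph{$(\alpha,B)$-bad} if there are a colouring $\pi$, an edge set $M$, and a submultiset $\cT^*\subseteq\cT$ of at least $N$ targets that are crossing for $\pi$, such that the following hold for a uniformly random $T^*\in\cT^*$.
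\begin{enumerate}
\item[(B1)] $\df_G(\pi)\le n^\gamma K/2$, $|M|\le\alpha K$, and $M$ meets every crossing target contained in $G$.
\item[(B2)] $\sum_{T\in\cT}p^{|T\setminus G|}\le BNp^s$.
\item[(B3)] $K\,\P[F\subseteq T^*]\le\alpha p^{|F|}$ for every nonempty edge set $F$, except possibly when $s\ge2$ and $F$ is a target of multiplicity one.
\item[(B4)] $\P[x\in V(T^*)]$ is at most $B/n$ if $x\notin V(R)$, and is zero if $\deg_R(x)>\alpha d$.
\end{enumerate}
\end{definition}

\begin{prop}\label{prop:plant}
For every $B\ge1$ there is $\alpha>0$ such that the following holds for large $n$. If a frame satisfies $1\le|R|\le\alpha K$ and $K\le(1-\eps)N\tilde p^s$, then
\[
\P[G_{n,d}\text{ is $(\alpha,B)$-bad}]\le\P[R\subseteq G_{n,d}]\,e^{-(1-\eps)K}.
\]
\end{prop}

\subsection{Proof of Proposition~\ref{prop:plant}}

In this proof, $C$ and the implicit constants may depend on $B$. Choose $\beta$ small, and then $\alpha$ much smaller. Let $\theta=K/((1-\eps)N\tilde p^s)\le1$ and $\nu=(1-\eps)^{1/s}(1-p)$. For each bad $G$, fix $\pi,M,\cT^*$ and run the following procedure.

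\begin{enumerate}
\item (sprinkling) Choose $T_1,\dots,T_K\in\cT^*$ independently and uniformly, and let $S$ be their union. Call these targets \emph{planted}.
\item (marking) Mark the planted targets, and mark every other member of $\cT$ independently with probability $\theta$.
\item (restoring the degrees) Go through the $sK$ edges $xy$ of $T_1,\dots,T_K$ in order, with $x<y$. If $xy$ is already present, record a uniformly random symbol from $[d^2]$. Otherwise choose $(x',y')$ uniformly subject to two conditions: $xx'$ and $yy'$ are edges of $G\setminus(R\cup S)$ not yet deleted, and $x'y'$ is a pair outside $G\cup S$ not yet added. Replace $xx',yy'$ by $xy,x'y'$, and record $(x',y')$.
\end{enumerate}

The \emph{output} consists of the final $d$-regular graph $G'\supseteq R$, the record, and the marked submultiset. Let $G''$ be $G'$ without the recorded pairs. Then $S\subseteq G''\subseteq G\cup S$ and $|G\triangle G'|\le4sK$. A run is \emph{successful} if the following hold.
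\begin{enumerate}
\item[(S1)] At most $CK$ marked targets lie in $G\cup S$. At most $\beta K$ of them are neither planted nor contained in $G$.
\item[(S2)] At most $\beta K$ of the $T_i$ share an edge with another $T_{i'}$.
\item[(S3)] Whenever $\df_G(\sigma)\le n^\gamma K$ and $\sigma$ differs from $\pi$ on at most $\rho n$ vertices, at most $\beta K$ of the $T_i$ have a vertex outside $V(R)$ at which $\sigma\ne\pi$.
\item[(S4)] Every choice in step 3 has at least $\nu d^2$ options.
\end{enumerate}

\begin{claim}\label{clm:success}
For every bad $G$, the run is successful with probability at least $1/2$.
\end{claim}

\begin{claim}\label{clm:decode}
At most $K!\,e^{\eps K/2}$ sequences $(T_1,\dots,T_K)$ occur in successful runs with a given output.
\end{claim}

Let $w$ be the law of a submultiset of $\cT$ that keeps each member independently with probability $\theta$. A successful run with marked submultiset $\mathcal A$ has probability at most $(N\theta)^{-K}w(\mathcal A)(\nu d^2)^{-sK}$. The output and the sequence $(T_i)$ determine $G$ and the run. Given $G'$, there are at most $(dn+d^2)^{sK}$ records. Summing over all successful runs from all bad graphs, the two claims give
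\[
\tfrac12\,\P[G_{n,d}\text{ is bad}]\le\P[R\subseteq G_{n,d}]\;K!\,e^{\eps K/2}\left(N\theta\Big(\frac{\nu p}{1+p}\Big)^{s}\right)^{-K}.
\]
The quantity in the outer brackets equals $K$. Since $K\ge1/\alpha$, Stirling's formula completes the proof. The claims are proved below.\qed

\begin{proof}[Proof of Claim~\ref{clm:success}]
We show that each of (S1)--(S4) fails with probability at most $1/10$.

Suppose that an unplanted target $T\not\subseteq G$ lies in $G\cup S$. Assign each edge of $T\setminus G$ to the first $T_i$ that contains it. None of the resulting parts is an exception in (B3), since $T$ would then be planted. Summing over partitions of $T\setminus G$, this event has probability $O(\alpha p^{|T\setminus G|})$. By (B2), the expected number of marked targets of this kind is $O(\alpha\theta Np^s)=O(\alpha K)$. Likewise, the expected number of marked unplanted targets in $G$ is $O(K)$. Markov's inequality now gives (S1). It also gives (S2), since by (B3) a given $T_i$ shares an edge with another with probability at most $s\alpha$.

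For (S3), list the vertices of $T^*$ outside $V(R)$ in increasing order, and fix $j\le h$. By (B4), we can generate a uniform vertex by a rule that, with probability $1/B$, draws $T^*$ and returns its $j$th listed vertex if there is one. Hence $K$ uniform vertices can be coupled to contain a random subsample, of rate $1/B$, of the $j$th vertices of the $T_i$. Subsampling lowers the expected maximum in Theorem~\ref{thm:cuts}(b) by a factor of at most $B$. So the largest count in (S3) has expectation at most $hBKn^{-\gamma}=o(K)$.

For (S4), note that by (B3) the expected number of planted edges at a vertex, counted with multiplicity, is at most $\alpha d$. By Chernoff's bound it is a.a.s.\ at most $2\alpha d$ at every vertex. Suppose this holds, and that no vertex has yet served as $x'$ or $y'$ more than $\sqrt\alpha\,d$ times. Then the mixing lemma leaves at least
\[
d^2-e(N_G(x),N_G(y))-O(\sqrt\alpha\,d^2)=(1-p-O(\sqrt\alpha))d^2\ge\nu d^2
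\]
options. At such a step, each neighbour of $x$ is chosen as $x'$ with conditional probability at most $1/(\nu d)$, and similarly for $y$. For a fixed vertex these bounds sum to at most $2\alpha d/\nu$ over the whole run. By Chernoff's bound again, a.a.s.\ no vertex ever reaches $\sqrt\alpha\,d$ uses.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:decode}]
Fix the output. Let $\cC'$ be the set of colourings of deficit at most $n^\gamma K/2+4sK$ in $G'$, and fix a maximal family of pairwise far members of $\cC'$. In any successful run with this output, $\pi\in\cC'$, and all members of $\cC'$ have deficit at most $n^\gamma K$ in $G$. By Theorem~\ref{thm:cuts}(a), the family has fewer than $2^{\lceil Kn^{-\gamma}\rceil}$ members. Some relabelling $\sigma_0$ of one of them differs from $\pi$ on at most $\rho n/2$ vertices. We specify $\sigma_0$ and the restriction of $\pi$ to $V(R)$, in at most
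\[
r!\,2^{\lceil Kn^{-\gamma}\rceil}r^{2\alpha K}\le e^{\beta K}
\]
ways.

Using only the output and these data, choose $\sigma\in\cC'$ and a set $M'$ of at most $\alpha K$ edges such that
\begin{itemize}
\item $\sigma$ agrees with $\pi$ on $V(R)$ and differs from $\sigma_0$ on at most $\rho n/2$ vertices;
\item the list $\mathcal L$ of marked targets in $G''\setminus M'$ that are crossing for $\sigma$ has at most $(1+\beta)K$ members.
\end{itemize}
This is possible because $(\pi,M)$ qualifies, by (B1) and (S1).

Now (S3) applies to $\sigma$. Together with (S2) and the bound on $|M'|$, it shows that, outside some set of $m=\lceil3\beta K\rceil$ positions, the $T_i$ are distinct members of $\mathcal L$. The remaining $T_i$ are among the at most $CK$ marked targets in $G''$. So the number of sequences is at most
\[
e^{\beta K}\binom Km(CK)^m\binom{\lfloor(1+\beta)K\rfloor}{K-m}(K-m)!
\le K!\,e^{O(\beta\log(1/\beta))K}\le K!\,e^{\eps K/2}.\qedhere
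\]
\end{proof}

\subsection{Planting at a set of edges}

Below, $\Delta(\cdot)$ denotes maximum degree.

\begin{lem}\label{lem:edgeplant}
Assume \eqref{eq:one}. There is $\alpha>0$ such that the following holds for large $n$. Let $\emptyset\ne Q\subseteq R$, let $L$ be an integer, and put $K=L|Q|$. Suppose that
\[
|R|\le\alpha K,\quad \Delta(R)\le\alpha d,\quad L\Delta(Q)\le\alpha d,\quad L\le\min\{(1-2\eps)\mu(\tilde p/p)^\ell,\ \log^2n\}.
\]
Consider the event that $G_{n,d}$ is typical, contains $R$, and has a colouring $\pi$ of deficit at most $\min\{\alpha dn,n^\gamma K/2\}$ for which $Q$ is internal and $\tau(Q,\pi)\le\alpha K$. This event has probability at most $\P[R\subseteq G_{n,d}]\,e^{-(1-\eps)K}$.
\end{lem}

\begin{proof}
Let $\cT$ be the set, without repetitions, of the graphs $H'-f$, where $H'$ is a copy of $H$ in $K_n$ and $f\in Q\cap H'$. Let $N=(1-\eps)|Q|\mu/p^\ell$, so that $K\le(1-\eps)N\tilde p^\ell$. Given $G$ and $\pi$, let $\cT^*$ consist of all crossing targets. Only a proportion $O(\Delta(Q)/n)$ of the copies through an edge of $Q$ have a vertex set spanning a second edge of $Q$. So \eqref{eq:bal} gives $|\cT^*|\ge N$ when $\alpha$ is small. Condition (B1) holds by hypothesis. Condition (B2) follows from (T4) and (B4) is immediate, with $B$ depending only on $H$.

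For (B3), suppose that $F\subseteq H'-f$. There are $O(1)$ ways to identify $f$ with an edge $e_0$ of $H$ and $F$ with a subgraph $J\subseteq H-e_0$ without isolated vertices. If $J$ contains at most one end of $e_0$, there are $O(\Delta(Q)n^{h-1-v(J)})$ such targets, since $|Q|\le n\Delta(Q)$. They contribute
\[
O(L\Delta(Q)n/\psi_J)=O(L\Delta(Q)/d)=O(\alpha)
\]
to $K\,\P[F\subseteq T^*]/p^{|F|}$. If $J$ contains both ends, there are $O(n^{h-v(J)})$ targets, and they contribute $O(L\,dn/\psi_{J+e_0})$. By \eqref{eq:psi} this is $o(1)$ unless $J+e_0=H$, which is the permitted exception. Proposition~\ref{prop:plant} therefore applies when $\alpha$ is small enough.
\end{proof}

When $\mu<\log^2n$ we have $\tilde p\sim p$. In this range $L_0=\lfloor(1-3\eps)\Lambda\rfloor$ satisfies the last condition on $L$, and $(1-\eps)L_0\ge(1-c/4)\Lambda$.

\section{Large defects: proof of Lemma~\ref{lem:large}}\label{sec:large}

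Choose a large constant $j_0$, put $\eta=2^{-j_0}$, and then choose $\delta>0$ sufficiently small. By Lemmas~\ref{lem:typical} and~\ref{lem:stab}, we may assume that $G$ is typical and that every defect graph has at most $\delta dn$ edges. Take $F,\pi,Q,M$ as in \eqref{eq:basic} with $q=|Q|\ge1$. Then $|M|$ and $\df_G(\pi)$ are at most $q$.

The \emph{height} of an edge of $Q$ is the larger of the $Q$-degrees of its ends. Let $j_1=\lceil2\log_2\log n\rceil$. Since $\sum_{j\ge j_0}j^{-2}<1/3$, one of the following holds.
\begin{enumerate}
\item[(A)] At least $q/3$ edges have height at most $2^{-j_1}d$.
\item[(B)] For some $j_0\le j<j_1$, at least $q/j^2$ edges have height in $(2^{-j-1}d,\,2^{-j}d]$.
\item[(C)] At least $q/3$ edges have height greater than $\eta d$.
\end{enumerate}
In each case we take a union bound over a family of frames. The sum of $\P[R\subseteq G_{n,d}]$ over the family is the expected number of its frames with $R\subseteq G_{n,d}$, so it suffices to count these in an arbitrary $d$-regular graph. In cases (A) and (B), let $Q'$ be the set of edges in question, and let $q'=|Q'|$.

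\subsection{Low degrees}

In case (A) we have $\Delta(Q')\le d/\log^2n$ and $\tau(Q',\pi)\le3q'$. We apply Lemma~\ref{lem:edgeplant} to $Q'$ with $R=Q'$. If $\mu\ge\log^2n$, take $L=\lceil3\Lambda\rceil$. The total probability is at most $\sum_{q'\ge1}(dn)^{q'}e^{-2\Lambda q'}=o(1)$.

If $\mu<\log^2n$, we only need to exclude $q>n^c$, and we take $L=L_0$. For $q'\ge n^c/3$ there are at most $\binom{dn/2}{q'}\le e^{(1-c/3)\Lambda q'}$ choices of $Q'$. The total probability is at most $\sum_{q'\ge1}e^{-c\Lambda q'/12}=o(1)$.

\subsection{Medium degrees}

In case (B), apply Lemma~\ref{lem:edgeplant} to $Q'$ with $R=Q'$ and $L=j^3$. Its hypotheses hold when $j_0$ is large, because $L=o(\log n)$, $L\Delta(Q')\le j^32^{-j}d$, and $q\le K/j$. Every edge of $Q'$ meets a vertex of $Q$-degree above $2^{-j-1}d$. So $Q'$ has a vertex cover of size at most $y=2^{j+2}j^2q'/d$, and there are at most $(n+1)^y(edy/q')^{q'}=e^{O(jq')}$ choices of $Q'$. Also $q'\ge d/\log^3n$. The total probability is at most
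\[
\sum_{j\ge j_0}\ \sum_{q'\ge d/\log^3n}e^{-j^3q'/2}=o(1).
\]

\subsection{High degrees}

In case (C), let $X$ be the set of vertices with $Q$-degree above $\eta d$. Then $q\le3d|X|$ and $|X|\le\delta'n$, where $\delta'=2\delta/\eta$. Let $R$ be the set of edges of $F$ that meet $X$. Since $\pi$ is a maximum colouring of $F$, each $x\in X$ has at least $\eta d$ $R$-neighbours in every colour class.

Let $u_0$ be an end of a critical edge of $H$, let $k$ be its degree, and fix a proper $r$-colouring $\omega$ of $H-u_0$. Let $\cT$ contain one target $\phi(H-u_0)$ for each injection $\phi:V(H)\to[n]$ that sends $u_0$ into $X$ and the edges at $u_0$ into $R$. Thus $s=\ell+1-k$. Since $F$ is $H$-free, $M$ meets every crossing target contained in $G$.

Let $\Phi$ be the set of all maps $V(H)\to[n]$ that send $u_0$ into $X$ and the edges at $u_0$ into $G$. Then $|\Phi|=|X|d^kn^{h-1-k}$ and $|\Phi|p^s=\Theta(\mu d|X|)$. Call $\phi\in\Phi$ \emph{suitable} if it defines a target and $\pi\circ\phi=\omega$ on $H-u_0$. By \eqref{eq:bal}, the suitable maps form a proportion at least $2c_\eta$ of $\Phi$, where $c_\eta>0$ depends only on $\eta$ and $H$.

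Put $N=c_\eta|\Phi|$. Summing (T4) over the edges of $G$ at $X$ gives (B2) with a constant $B=B(\eta)$. The first part of (B4) holds with such a constant for any set of at least $N$ suitable maps. Take $\alpha$ from Proposition~\ref{prop:plant} for this $B$, and set $K=\lceil3/\alpha\rceil d|X|$. Then (B1) holds and $|R|\le\alpha K$. Also $K\le(1-\eps)N\tilde p^s$, as $\mu\to\infty$.

\begin{claim}\label{clm:high}
If $\delta$ is small enough, some set of at least $N$ suitable maps satisfies \textup{(B3)} and \textup{(B4)}.
\end{claim}

Given the claim, $G$ is bad for a frame determined by $(X,R)$. A $d$-regular graph has at most $n^{|X|}2^{d|X|}$ such pairs for each value of $|X|$. So case (C) has probability at most $\sum_{m\ge1}(n2^de^{-2d})^m=o(1)$, and Lemma~\ref{lem:large} follows.\qed

\begin{proof}[Proof of Claim~\ref{clm:high}]
For a vertex set $A$, let $\cod(A)$ be the number of its common $G$-neighbours in $X$, with $\cod(\emptyset)=|X|$. Choose $\alpha'$ much smaller than $\alpha$ and $c_\eta$. We discard a suitable map if
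\begin{itemize}
\item some vertex $y$ of its target lies in $X$ or has $\cod(\{y\})>\alpha'd$; or
\item two adjacent neighbours of $u_0$ are sent to a pair $A$ with $\cod(A)>\alpha'np^2$.
\end{itemize}
The second rule only arises if $H$ contains a triangle, and then $np^2=\psi_{K_3}/(dn)\to\infty$.

For uniform $\phi\in\Phi$ and $u\ne u_0$, the eigenvalue bound shows that $\P[\phi(u)\in X]$ and $\E\cod(\{\phi(u)\})/d$ are both at most $\delta'+o(1)$. It also gives $\sum_{x'}(|N(x)\cap N(x')|-d^2/n)^2=O(d^2)$ for each vertex $x$. Hence the image $A$ of two neighbours of $u_0$ satisfies
\[
\E\cod(A)=\frac1{|X|d^2}\sum_{x,x'\in X}|N(x)\cap N(x')|^2\le2\delta'np^2+O(1).
\]
By Markov's inequality, we discard a proportion $O(\delta'/\alpha')+o(1)<c_\eta$ of $\Phi$ when $\delta$ is small. The remaining maps define $\cT^*$, and they satisfy (B4).

For (B3), fix a nonempty subgraph $J\subseteq H-u_0$ without isolated vertices, together with the restriction of $\phi$ to $V(J)$. A given edge set arises from $O(1)$ such choices. Let $A$ be the image of the $i$ neighbours of $u_0$ in $J$. The probability of this restriction is at most $\cod(A)/(c_\eta|X|d^in^{v(J)-i})$. After multiplying by $K/p^{e(J)}$, we obtain a constant depending on $\eta$ and $\alpha$ times
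\[
\frac{\cod(A)}{np^i}\cdot\frac{dn}{\psi_J}.
\]
If $J$ is a single edge, this is at most $\alpha'$, by the discarding rules and $\delta'\le\alpha'$. Otherwise, let $J^+$ be $J$ together with $u_0$ and its $i$ edges to $J$. By (T3), the expression is $O(dn/\psi_{J^+}+n^{a/2}dn/\psi_J)$. This is $O(1/\mu+n^{-a/2})=o(1)$ by \eqref{eq:psi}.
\end{proof}

\section{Small defects: proof of Lemma~\ref{lem:small}}\label{sec:small}

We apply Lemma~\ref{lem:edgeplant} with $L=L_0$, taking for $R$ a subgraph that certifies that $Q$ is a cluster or a tangled edge. In both cases $|R|=O(|Q|)=O(n^c)$, so the hypotheses of that lemma hold.

Let $Q$ be a cluster of size $q$, where $2\le q\le n^c$. By following a spanning tree of its links, we find a graph $R\supseteq Q$ in $G$ that is a union of at most $2q$ copies of $H$, each after the first sharing an edge with an earlier one. We bound the expected number of pairs $(Q,R)$ by Lemma~\ref{lem:edges}. The first copy contributes a factor $O(\mu dn)$. A later copy meets the earlier vertices in a set $W$ that contains an edge, and contributes $O(q^h\psi_H/\psi_{H[W]})=O(q^h\mu)$. There are $2^{O(q)}$ choices for $Q\subseteq R$. So the expected number of pairs is at most
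\[
dn\,\big(O(q^h\mu)\big)^{2q}\le e^{\Lambda+q\Lambda/20}.
\]
The probability that $G$ is typical and some such cluster violates the lemma is therefore at most
\[
\sum_{q\ge2}\exp\big(\Lambda+q\Lambda/20-(1-c/4)q\Lambda\big)=o(1).
\]

If $Q$ is a single tangled edge, let $R$ be the union of two copies that witness this. By \eqref{eq:tangled}, the expected number of pairs $(Q,R)$ is at most $e^{(1-a/3)\Lambda}$. The corresponding probability is at most $e^{(c/4-a/3)\Lambda}=o(1)$.\qed

\section{Large cuts: proof of Theorem~\ref{thm:cuts}}\label{sec:cuts}

In this section constants depend only on $r$ and $a$. Random switchings preserve the law of $G_{n,d}$, so they cannot raise $b(G)$ on average. We show that they would raise it if the family of near-maximum colourings were too rich. Random perturbations were used to study the maximum cuts of $G_{n,p}$ in \cite{BPS,HSZ}.

Call a $d$-regular graph \emph{expanding} if it satisfies the conclusion of Theorem~\ref{thm:eig}, and let $P$ be its adjacency matrix divided by $d$. A \emph{proposal at $x$} is a tuple $(x,y,z,w)$, where $y$ is a uniform neighbour of $x$ and $(z,w)$ is an independent uniform ordered edge. It is \emph{valid} if the four vertices are distinct and $xz,yw\notin G$. Executing it replaces $xy,zw$ by $xz,yw$. Its \emph{gain} for $\sigma$ is the resulting change in the number of crossing edges, taken to be zero if the proposal is not valid.

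A \emph{block} consists of a uniform vertex $v$ and at most $t$ proposals, each made at the end of its own random walk from $v$. The walks have prescribed bounded lengths. Consider independent blocks with at most $kt$ proposals in total, and let $\Gamma(\sigma)$ be the sum of all gains, each computed in $G$.

\begin{claim}\label{clm:master}
If $t\le d^{1/4}$ and $k\le n\sqrt d$, then
\[
\E\Big[\one[G\text{ is expanding}]\,\max_\sigma\big(\Gamma(\sigma)-\df_G(\sigma)\big)\Big]\le O(k).
\]
\end{claim}

\begin{claim}\label{clm:one}
Let $G$ be expanding, and let $\omega:[n]\to[r^2]$ have class densities $q_i$. There is a function $\mathrm{err}\ge0$ on $[n]$ with average $O(d^{-1/2})$ such that a proposal at $x$ satisfies
\[
\P[\text{valid},\ \omega(y)=i_1,\ \omega(z)=i_2,\ \omega(w)=i_3]=(1-p)^2q_{i_1}q_{i_2}q_{i_3}+O(\mathrm{err}(x)).
\]
\end{claim}

Both claims are proved in Section~\ref{sec:claims}. By Claim~\ref{clm:one}, a proposal at a uniform vertex has expected gain $O(d^{-1/2})$ for each colouring. Hence, in an expanding graph,
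\begin{equation}\label{eq:drift}
|\E[\Gamma(\sigma)\mid G]|=O(k)\quad\text{for every }\sigma.
\end{equation}
Set
\[
I=\lceil4/a\rceil,\quad\gamma=\frac{a}{200\cdot4^I},\quad t_0=\lceil n^{6\gamma}\rceil,\quad t_{i+1}=t_i^4,\quad\rho=1/t_I,
\]
so that $t_I^6\le d^{1/4}$.

If $k>n\sqrt d/2$, the theorem is immediate. Part (a) holds because there are only $r^n$ colourings. In part (b), comparing the multiplicity of each vertex in the sample with $k/n$ bounds the expectation by $\rho k+\sqrt{kn}\le kn^{-\gamma}$. For the remaining values we let $k\le n\sqrt d$ run over powers of two.

\subsection{Proof of part (a)}

Let $\mathcal E_k$ be the event that $G$ is expanding and has $2^k$ pairwise far colourings of deficit at most $2kn^{2\gamma}$. We show that $\P[\mathcal E_k]=O(1/t_I)$. Then a.a.s.\ none of these $O(\log n)$ events occurs. Part (a) for an integer $k'$ follows by taking the largest power of two $k\le\lceil k'n^{-\gamma}\rceil$.

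Use $k$ groups of $t=t_I^6$ proposals at independent uniform vertices, each proposal forming its own block. Let $\sigma,\sigma'$ be far. Among the classes of the joint colouring $(\sigma,\sigma')$ with density at least $\rho/(2r^2)$, some two have the same colour in exactly one of $\sigma$ and $\sigma'$. Indeed, otherwise a relabelling would make $\sigma$ and $\sigma'$ agree on all these classes. If $x,y$ lie in one of the two classes and $z,w$ lie in the other, then the gains of a valid proposal for $\sigma$ and $\sigma'$ differ by $2$.

By Claim~\ref{clm:one}, the difference of the two gains therefore has variance $\Omega(\rho^4)$. Over a group the variance is $\Omega(t_I^2)$, so by Lemma~\ref{lem:L1} the centred difference has mean absolute value $\Omega(t_I)$.

On $\mathcal E_k$, index the $2^k$ colourings by $\{0,1\}^k$. Apply Lemma~\ref{lem:compare} to the centred gains of the groups, with $g_i$ equal to a small multiple of $t_I$ times the $i$th bit. Together with \eqref{eq:drift}, this gives
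\[
\E\big[\max_\sigma(\Gamma(\sigma)-\df_G(\sigma))\bigm|G\big]\ge\Omega(kt_I)-2kn^{2\gamma}-O(k)=\Omega(kt_I).
\]
For any other expanding graph, a maximum colouring shows that the left side is at least $-O(k)$. Claim~\ref{clm:master} now gives $\P[\mathcal E_k]=O(1/t_I)$.\qed

\subsection{Proof of part (b)}

For each expanding $G$, fix $\pi\in\cC_k$ that maximises the expectation in (b), and call this maximum $D(G)$. Let $\sigma$ range over the colourings allowed in (b). By \eqref{eq:bal}, each class of $\pi$ has at least $n/(2r)$ vertices.

Proposals at $v$ alone would not suffice. A colouring that differs from $\pi$ on many neighbours of $v$ may lose from them on average. We therefore make many more proposals at the neighbours of $v$, more still at the next step, and so on. Precisely, we use $k$ blocks with initial vertices $v_1,\dots,v_k$, each having $t_i$ proposals with walks of length $i$ for $0\le i\le I$.

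Condition on $G$ and on the initial vertex $v$ of a block. Let $\Xi$ be the gain of the block for $\sigma$ minus its gain for $\pi$, and put
\[
m_\sigma(v)=\E\,\Xi,\qquad g_\sigma(v)=\tfrac12\,\E|\Xi-\E\,\Xi|.
\]

\begin{claim}\label{clm:levels}
There is a function $\mathrm{Err}\ge1$, independent of $\sigma$ and with average $O(1)$, such that
\[
\sqrt{t_0}\,\one[\sigma(v)\ne\pi(v)]=O\big(g_\sigma(v)+\mathrm{Err}(v)\big),\qquad
|m_\sigma(v)|=O\big(g_\sigma(v)/t_0+\mathrm{Err}(v)\big).
\]
Moreover, each $g_\sigma$ has average $O(1)$.
\end{claim}

\begin{proof}
Let $Z=\{u:\sigma(u)\ne\pi(u)\}$ and $\zeta_i=P^i\one_Z(v)$. Take $\mathrm{err}$ from Claim~\ref{clm:one} for $\pi$, and put $\mathrm{Err}=1+\sum_{i\le I}t_iP^i\mathrm{err}$. For one proposal, let $\xi\in\{-4,\dots,4\}$ be the difference of its two gains. If $y,z,w\notin Z$, then
\[
\xi=\one[\text{valid}]\,\one[x\in Z]\,\big(\varphi(z)-\varphi(y)\big),\quad\text{where }\varphi(u)=\one[\pi(u)=\pi(x)]-\one[\pi(u)=\sigma(x)].
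\]
Given $x\in Z$, Claim~\ref{clm:one} shows that the right side has mean $O(\mathrm{err}(x))$, and that it is nonzero with probability at least $\Omega(1)-O(\mathrm{err}(x))$. After a walk of length $i$ we have $\P[x\in Z]=\zeta_i$ and $\P[y\in Z]=\zeta_{i+1}$, while $z$ and $w$ are uniform. Writing $\delta_i=\zeta_{i+1}+\rho+P^i\mathrm{err}(v)$, we obtain
\[
|\E\xi|=O(\delta_i),\qquad\Var\xi\ge\P[\xi\ne0]-4|\E\xi|\ge\Omega(\zeta_i)-O(\delta_i).
\]

Let $S=\sum_{i\le I}t_i\zeta_i$. For $i<I$ we have $\zeta_{i+1}\le\sqrt{\zeta_{i+1}}\le\sqrt S/t_i^2$. The eigenvalue bound gives $\zeta_{I+1}\le\rho+O(d^{-1/2})^{I+1}\sqrt n\le2\rho$. Thus $\sum_it_i\delta_i=O(\sqrt S/t_0+\mathrm{Err}(v))$, and so
\[
|m_\sigma(v)|=O\big(\sqrt S/t_0+\mathrm{Err}(v)\big),\qquad\Var\Xi\ge\Omega(S)-O(\mathrm{Err}(v)).
\]
Lemma~\ref{lem:L1} gives $\sqrt S=O(g_\sigma(v)+\mathrm{Err}(v))$. Since $S\ge t_0\one_Z(v)$, both displayed bounds of the claim follow. Finally, when $v$ is uniform, each proposal meets $Z$ with probability at most $4\rho$. So $g_\sigma$ has average $O(t_I\rho)=O(1)$.
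\end{proof}

Still conditioning on $G$, let $W=\E\max_\sigma\sum_ig_\sigma(v_i)$. Let $\epsilon_i$ be independent uniform signs, and choose $\sigma$ to maximise the sum over the indices with $\epsilon_i=1$. That sum has expectation at least $W/2$. The other $v_i$ are independent of this choice and contribute $O(k)$. Therefore
\[
\E\max_\sigma\sum_i\epsilon_ig_\sigma(v_i)\ge W/2-O(k).
\]
Given the $v_i$, the triangle inequality shows that Lemma~\ref{lem:compare} applies to the centred block differences and the functions $\sigma\mapsto g_\sigma(v_i)$. By Claim~\ref{clm:levels}, $\E\max_\sigma\sum_i|m_\sigma(v_i)|=O(W/t_0+k)$. Using \eqref{eq:drift} for $\pi$, we conclude that
\[
\E\big[\max_\sigma(\Gamma(\sigma)-\df_G(\sigma))\bigm|G\big]\ge W/3-n^\gamma k-O(k).
\]

Claim~\ref{clm:master} now gives $\E[W\,\one[G\text{ is expanding}]]=O(n^\gamma k)$. By Claim~\ref{clm:levels}, $D(G)=O((W+k)/\sqrt{t_0})$. Markov's inequality shows that $G$ is expanding with $D(G)>kn^{-\gamma}/2$ with probability $O(n^{-\gamma})$. We take a union bound over powers of two. Part (b) follows by rounding up to a power of two, since $D(G)$ is nondecreasing in $k$.\qed

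\subsection{Switching: proofs of Claims~\ref{clm:master} and~\ref{clm:one}}\label{sec:claims}

\begin{proof}[Proof of Claim~\ref{clm:master}]
A proposal is \emph{in conflict} if one of its pairs $xy,zw,xz,yw$ is an edge of one of the walks or a pair of another proposal. Execute all valid proposals that are not in conflict, obtaining a graph $G'$, and replace each executed $(x,y,z,w)$ by $(x,z,y,w)$. This preserves all walks, the four pairs of each proposal, and the validity of each proposal. It is therefore an involution on the outcomes of the experiment. All outcomes are equally likely, by regularity. Hence $G'\sim G_{n,d}$.

Fix a proposal. Each of its pairs contains one of $y,z,w$. Given the walks and the other proposals, each of these vertices takes any particular value with probability at most $1/d$. So a conflict within its block has probability $O(t/d)$. Unconditionally, each of its pairs is a uniform edge or a pair of independent uniform vertices, and is independent of the other blocks. So a conflict with another block has probability $O(kt/(dn))$. The number $Y$ of proposals in conflict thus has mean $O(kt^2/\sqrt d)=O(k)$.

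Now take expectations in
\[
b(G')\ge b(G)+\max_\sigma\big(\Gamma(\sigma)-\df_G(\sigma)\big)-2Y.
\]
The maximum is always at least $-2kt$. So by Theorem~\ref{thm:eig}, discarding the graphs that are not expanding raises its expectation by at most $O(kt/n)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:one}]
Let $f(x)=\sum_i|P\one_{\omega^{-1}(i)}(x)-q_i|$. By the eigenvalue bound, $f$ has average $O(d^{-1/2})$. Given $x$ and $y$, the sets $\omega^{-1}(i_2)\setminus N(x)$ and $\omega^{-1}(i_3)\setminus N(y)$ have densities $(1-p)q_{i_2}+O(f(x))$ and $(1-p)q_{i_3}+O(f(y))$. By the mixing lemma, $(z,w)$ goes from the first set to the second with probability equal to the product of these densities, up to $O(d^{-1/2})$. Repeated vertices have probability $O(1/n)$. Averaging over $y$ proves the claim with $\mathrm{err}=f+Pf+d^{-1/2}$.
\end{proof}

\appendix
\section{Appendix}\label{sec:app}

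We collect two inequalities for independent sums, followed by the proofs postponed from Section~2. The first inequality is a variant of Maurer's contraction inequality \cite{Ma}, and has essentially the same proof.

\begin{lem}\label{lem:compare}
Let $Y_1,\dots,Y_k$ be independent random real functions on a finite set, with $\E Y_i(\sigma)=0$ for all $\sigma$. Suppose that deterministic functions $g_i$ satisfy $2|g_i(\sigma)-g_i(\sigma')|\le\E|Y_i(\sigma)-Y_i(\sigma')|$ for all $\sigma,\sigma'$. Then, for independent uniform signs $\epsilon_i$,
\[
\E\max_\sigma\sum_iY_i(\sigma)\ge\E\max_\sigma\sum_i\epsilon_ig_i(\sigma).
\]
\end{lem}

\begin{proof}
We replace one summand at a time, so it suffices to show that $\E\max(f+Y)\ge\E\max(f+\epsilon g)$ for a fixed function $f$. Let $\sigma$ maximise $f+g$, and let $\sigma'$ maximise $f-g$. Put $Z=Y(\sigma)-Y(\sigma')$ and $s=f(\sigma)-f(\sigma')$. As $Z$ is centred, $\E|Z|\le\E|Z+s|+|s|\le2\E|Z+s|$. Restricting the maximum to $\{\sigma,\sigma'\}$ gives
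\[
2\E\max(f+Y)\ge f(\sigma)+f(\sigma')+\E|Z+s|\ge f(\sigma)+f(\sigma')+g(\sigma)-g(\sigma').
\]
The right side is $2\E\max(f+\epsilon g)$.
\end{proof}

\begin{lem}\label{lem:L1}
If $Y$ is a sum of independent centred variables bounded by $8$ in absolute value, then $\sqrt{\Var Y}\le9\E|Y|+1$.
\end{lem}

\begin{proof}
We may assume that $V=\Var Y\ge1$. Then $\E Y^4\le3V^2+64V\le67V^2$, and H\"older's inequality gives $V^3\le(\E|Y|)^2\,\E Y^4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edges}]
We may assume that $p<1/10$. Let $xy\in F$. A $d$-regular graph containing $F$ has at least $dn-2|F|-2d(d+1)\ge dn/2$ ordered edges $(x',y')$ outside $F$ with $x'\notin N(x)\cup\{x\}$ and $y'\notin N(y)\cup\{y\}$. Replacing $xy,x'y'$ by $xx',yy'$ gives a $d$-regular graph containing $F-xy$, and each such graph arises in at most $d^2$ ways. So $\P[F\subseteq G]\le2p\,\P[F-xy\subseteq G]$, and we finish by induction.
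\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:typical}]
Property (T1) is given by Theorems~\ref{thm:cuts} and~\ref{thm:eig}, and (T5) follows from \eqref{eq:tangled}. For the others we use high moments as in \cite{JOR} and disjoint families as in \cite{Sp}.

Fix a placement of $U$, let $Z$ count its extensions, and let $k=\lceil\log n\rceil$. In a $k$-tuple of potential extensions, suppose that a member meets the roots and the earlier members exactly in the image of $W$. It can be chosen in at most $(hk)^{|W\setminus U|}n^{v(J)-|W|}$ ways, and its $e(J)-e(J[W])$ edges not inside $W$ are new. Lemma~\ref{lem:edges} gives
\[
(\E Z^k)^{1/k}=O\Big(\sum_{W\supseteq U}(\log n)^{|W\setminus U|}E_W\Big).
\]
By Markov's inequality, $Z$ exceeds $e^{h+1}$ times this bound with probability at most $n^{-h-1}$. A union bound proves (T2).

The probability that there are $m$ extensions that are pairwise disjoint outside the roots is at most $(O(E_U)/m)^m$. So a.a.s., for all placements, every such family has size
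\begin{equation}\label{eq:disjoint}
O\big(\min\{E_U+\log n,\ 1+n^{a/2}E_U\}\big).
\end{equation}
For a star rooted at its leaves, this is (T3).

For (T4), fix an edge $e_0$ of $H$, placed on $f$, and a set $F$ of other edges of $H$. It suffices to bound $p^{|F|}$ times the number of extensions of $H-F$. In (T2) we have $p^{|F|}E_W=\psi_H/\psi_{(H-F)[W]}$. This is $O(\mu)$ for $W=e_0$. By \eqref{eq:psi} it is $O(\mu n^{-a})$ for all larger $W$, except when $F=\emptyset$ and $W=V(H)$, where it equals $1$. So we are done unless $F=\emptyset$ and $\mu\le\log^hn$.

In that case \eqref{eq:disjoint} is $O(1)$ for every root set $U$ with $e_0\subsetneq U\subsetneq V(H)$. Every extension meets a maximal disjoint family in a non-root vertex. Hence, by downward induction on $|U|$, each placement of such a set $U$ has $O(1)$ extensions. Applying the same argument once more with $U=e_0$ gives $O(\mu+\log n)$ extensions, as required.
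\end{proof}

\end{document}
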